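# LIFTING THEOREMS FOR EQUATIONS OVER GROUPS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Asphericity of a system of ordinary or generalized equations is shown to pass from quotients of the coefficient groups to the groups themselves whenever the kernels are locally indicable. In particular, over a locally indicable group every system with aspherical content is aspherical, and the normal closure of the coefficient group is locally indicable. Solvability lifts along arbitrary kernels. The proofs rest on the 2026 solutions of the Howie and Whitehead conjectures. Levin's conjecture is not settled here.

*Key words*: equations over groups, asphericity, locally indicable groups, Freiheitssatz.

## 1. Introduction

A *system of equations* over a group $G$ is a family of formal equalities $w=1$ with $w\in G*F$, where $F$ is the free group on the variables. The system is *solvable* if $G$ embeds in the quotient of $G*F$ by the left-hand sides. It is *nonsingular* if the rows of exponent sums of the variables are linearly independent. Erasing the coefficients leaves an ordinary presentation, the *content* of the system.

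Klyachko [9] introduced *generalized equations*, in which $F$ is replaced by an arbitrary *variable group* $T$, and asked what should replace nonsingularity. Such an equation $\prod g_it_i=1$ is solvable if it holds after $T$ is mapped homomorphically to some overgroup of $G$. To treat both kinds of equations at once, we allow several coefficient groups. So a system is a family $W$ of elements of $(\ast_i G_i)*F$, and its *solution group* is
$$Q=\big((\ast_i G_i)*F\big)/\langle\!\langle W\rangle\!\rangle .$$

This group is the fundamental group of the following space $Z$. Let $B$ be the disjoint union of a point $o$ and Eilenberg–MacLane complexes $K(G_i,1)$. Join $o$ by an edge to each $K(G_i,1)$, add a loop at $o$ for each variable, and attach a 2-cell for each equation. The system is called *aspherical* if all $G_i$ embed in $Q$ and $Z$ is aspherical.

Two long-standing conjectures were proved in recent preprints. We use only their statements.

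**Theorem K** [14]. *Every finite nonsingular system over any group is solvable.*

**Theorem W** [15]. *If $Y$ is a finite connected 2-complex with $H_1(Y;\mathbb Q)=0$, then every map from $Y$ to a subcomplex of a contractible 2-complex is null-homotopic.*

A third one is the following.

**Levin's conjecture** [11]. *Over a torsion-free group, every equation whose left-hand side is not conjugate to a constant is solvable.*

This paper falls short of proving it, and answers the questions of [9] only in part. Its main result concerns asphericity of systems.

A group is *locally indicable* if each of its nontrivial finitely generated subgroups maps onto $\mathbb Z$. A single equation over such a group is well understood, by the work of Brodskii [1] and Howie [6], [7]. The left-orderable case is due to Chen and Lodha [2] and to González, Mittal and Wood [4]. Over an arbitrary torsion-free group, Forester and Rourke [3], building on [8], proved asphericity of unimodular systems whose equations and variables can be added one pair at a time. They conjectured that this layering is superfluous. Without it some condition on the content is needed, as a balanced presentation of the binary icosahedral group shows already for $G=1$. Over locally indicable groups, the obvious condition suffices.

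**Theorem 1.** *Over a locally indicable group $G$, every system with aspherical content is aspherical, and the normal closure of $G$ in the solution group is locally indicable.*

For example, if the content is a balanced presentation of the trivial group, then $Q$ is locally indicable and $G\to Q$ induces isomorphisms on all homology groups. Theorem 1 contains Whitehead's conjecture. Indeed, replacing some relations $r=1$ of a presentation by $r=g_r$, where the $g_r$ freely generate $G$, has the same effect as deleting them.

Theorem 1 is the case $R=G$ of the next statement, in which the coefficient groups are arbitrary.

**Theorem 1′.** *Let $R_i\triangleleft G_i$. Suppose that a system over the groups $G_i$ becomes aspherical over the groups $G_i/R_i$, with solution group $\bar Q$. Then all $G_i$ embed in $Q$. If the $R_i$ are locally indicable, then the system itself is aspherical and the kernel of $Q\to\bar Q$ is locally indicable.*

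To state the general form we need one construction. A *relative 2-complex* is a CW pair $(Z,B)$ such that $B$ contains all vertices and all cells of dimension greater than two. Its *core* is the 2-complex obtained by collapsing each component of $B$ to a point. Coverings and subcomplexes of $Z$ are relative 2-complexes in the natural way.

**Definition 1.** For an epimorphism $\psi\colon Q\to\Lambda$, let $C(\psi)$ be the core of the covering of $Z$ with fundamental group $\ker\psi$. The system is *nonsingular at $\psi$* if $H_2(C(\psi);\mathbb Q)=0$.

For one coefficient group and $\Lambda=1$, this is the usual nonsingularity.

**Main theorem.**

1) *If a system is nonsingular at some $\psi$, then all $G_i$ embed in $Q$.*

2) *If $C(\psi)$ is aspherical and the kernels of the maps $G_i\to\Lambda$ are locally indicable, then the system is aspherical and the kernel of the natural map $\ker\psi\to\pi_1C(\psi)$ is locally indicable.*

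Part 1) is a short deduction from Theorem K. The idea of passing to a covering is due to Nitsche and Thom [13], who applied it to hyperlinear coefficients; see also [5] for consequences of Howie's conjecture. The new contribution is part 2). We first record what part 1) gives for generalized equations over arbitrary groups.

**Corollary 1.** *Let $G$ and $T$ be any groups, and let $\bar G$ and $\bar T$ be left-orderable quotients of them. If the image of $w\in G*T$ in $\bar G*\bar T$ is not conjugate into a factor, then $G$ and $T$ embed in $(G*T)/\langle\!\langle w\rangle\!\rangle$.*

**Proof.** Write the image as $u^k$, where $k\ge1$ and $u$ is not a proper power. Let $\psi$ be the map onto $(\bar G*\bar T)/\langle\!\langle u\rangle\!\rangle$. By [2] and [4], a relator over two left-orderable groups that is neither a proper power nor conjugate into a factor is aspherical. So the core of the universal covering of the space built from $u$ is contractible. The complex $C(\psi)$ has the same 1-skeleton, and its second boundary map is $k$ times that of this core. Hence $H_2(C(\psi);\mathbb Q)=0$. ∎

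**Corollary 2.** *A generalized equation $\prod g_it_i=1$ over any group $G$ is solvable if the element $z=\prod t_i\in T$ satisfies one of the following conditions:*

a) *$z$ has nontrivial image under some homomorphism from $T$ to a free group;*

b) *$z$ is central, has infinite order, and $H_2(T/\langle z\rangle;\mathbb Q)=0$.*

**Proof.** In case a) we may assume that $T=F$ and $z=u^k$, where $u$ is not a proper power. Let $\psi$ be the map onto $F/\langle\!\langle u\rangle\!\rangle$ that kills $G$. A one-relator presentation whose relator is not a proper power is aspherical [12], so we conclude as in Corollary 1.

In case b) the exact sequence $H_2(T/\langle z\rangle;\mathbb Q)\to\mathbb Q\to H_1(T;\mathbb Q)$ gives a homomorphism $T\to\mathbb Q$ with $z\mapsto1$. The images of the $t_i$ lie in some subgroup $\frac1n\mathbb Z$. By a), the resulting equation has a solution $\frac1n\mathbb Z\to\tilde G\supseteq G$. Amalgamate $\tilde G$, along the image of this homomorphism, with a divisible abelian group containing that image. The homomorphism then extends to $\mathbb Q$. ∎

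Case a) removes both hypotheses (torsion-freeness and the absence of proper powers) from the multivariable corollary of [9]; for free $T$ it is the statement conjectured in [10]. Case b) answers Questions 1–3 of [9] when $z$ is central and $T/\langle z\rangle$ is, for instance, finite or Promislow's group without unique products [16].

Part 2) of the main theorem comes from a topological lemma. Call a connected complex *good* if every map to it from a finite connected 2-complex $Y$ with $H_1(Y;\mathbb Q)=0$ is null-homotopic.

**Lemma 1.** *Let $(Z,B)$ be a connected relative 2-complex. If its core and all components of $B$ are good, then $Z$ is good.*

**Notation.** The symbols $\langle X\rangle$ and $\langle\!\langle X\rangle\!\rangle$ denote the subgroup and the normal subgroup generated by $X$. Complexes are CW complexes, and coverings are connected. Two-cells are attached along edge paths, which can always be arranged up to homotopy equivalence.

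## 2. Proof of the main theorem

We begin with two simple facts.

**Lemma 2.** *Let $(Z,B)$ be a connected relative 2-complex. Let $\beta\colon B\to B'$ be a cellular map that is bijective on components and surjective on the fundamental group of each component, and put $Z'=Z\cup_\beta B'$. Then $\pi_1Z\to\pi_1Z'$ is surjective, and its kernel is normally generated by the kernels of $\beta_*$ on the components. Every covering of $Z'$ has the same core as its pullback to $Z$.*

**Proof.** The statement on fundamental groups is van Kampen's theorem. The cells outside the preimages of $B$ and $B'$ in the two coverings correspond bijectively. The components lying over a component $B_j$ of $B$ are the orbits of $\pi_1B_j$ on a fibre. Those over the corresponding component $B_j'$ are the orbits of $\pi_1B'_j$ on the same fibre. These orbits coincide because $\beta_*$ is surjective. ∎

**Lemma 3.**

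a) *A connected complex is good if and only if its fundamental group is locally indicable and its $\pi_2$ vanishes.*

b) *Goodness passes to coverings, retracts and homotopy equivalent complexes.*

c) *A connected subcomplex of a good 2-complex is good.*

**Proof.** a) Suppose that the two conditions hold, and consider a map from a finite connected 2-complex $Y$ with $H_1(Y;\mathbb Q)=0$. The image of $\pi_1Y$ is finitely generated and has finite abelianization, so it is trivial. The map therefore lifts to the universal covering. That covering is 2-connected, so the map is null-homotopic.

Conversely, suppose that the complex is good. Taking $Y=S^2$ gives $\pi_2=0$. A finitely generated subgroup of $\pi_1$ with finite abelianization is a quotient of a finitely presented group with finite abelianization. Taking the presentation complex of the latter as $Y$, we see that the subgroup is trivial.

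b) This follows from a).

c) Let $K\subseteq L$, where $L$ is a good 2-complex. By a), the universal covering $\tilde L$ is contractible. A map $Y\to K$, with $Y$ as above, is null-homotopic in $L$. Hence it lifts to the preimage of $K$ in $\tilde L$. By Theorem W, the lift is null-homotopic in that preimage. ∎

*Proof of part 1).* Let $\tilde Z$ be any covering of $Z$ whose core $C$ satisfies $H_2(C;\mathbb Q)=0$. Let $\tilde B_j$ be the components of the preimage of $B$, and choose a maximal tree in the 1-skeleton of $C$. By van Kampen's theorem, $\pi_1\tilde Z$ is the solution group of a system over
$$H=\ast_j\,\pi_1\tilde B_j .$$
Its variables are the edges of $C$ outside the tree, and its equations are the 2-cells of $C$. The rows of exponent sums are the boundaries of the 2-cells modulo the tree. They are linearly independent because $H_2(C;\mathbb Q)=0$.

An element of $H$ that dies in $\pi_1\tilde Z$ dies in the solution group of a finite subsystem, so it is trivial by Theorem K. Thus each $\pi_1\tilde B_j$ embeds in $\pi_1\tilde Z\subseteq Q$. Now a loop in $K(G_i,1)$ that is null-homotopic in $Z$ lifts to a loop in some $\tilde B_j$ that is null-homotopic in $\tilde Z$. Therefore it represents the identity of $G_i$.

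*Proof of part 2).* Let $\tilde Z$ be the covering with fundamental group $\ker\psi$. Pull back the universal covering of $C(\psi)$ along the collapsing map $\tilde Z\to C(\psi)$. By Lemma 2 we get a covering $\hat Z$ with contractible core, and
$$\pi_1\hat Z=\ker\big(\ker\psi\to\pi_1C(\psi)\big).$$
The argument for part 1), applied to $\hat Z$, shows that all $G_i$ embed in $Q$.

Each component of the preimage of $B$ in $\hat Z$ is a point or a covering of some $K(G_i,1)$ with locally indicable fundamental group. So it is good by Lemma 3 a). By Lemma 1, $\hat Z$ is good. Hence $\pi_1\hat Z$ is locally indicable and $\pi_2Z=0$.

Since the $G_i$ embed in $Q$, the components of the preimage of $B$ in the universal covering of $Z$ are contractible. That covering is therefore homotopy equivalent to its core. The core is a simply connected 2-complex with $\pi_2=0$, so it is contractible. This proves the main theorem. ∎

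To deduce Theorem 1′, apply Lemma 2 to the maps $K(G_i,1)\to K(G_i/R_i,1)$, and let $\psi$ be the map $Q\to\bar Q$. Then $Z'$ is the space of the system over the groups $G_i/R_i$, and $C(\psi)$ is the core of its universal covering. By hypothesis this covering is contractible, and so are the components that are collapsed. So $C(\psi)$ is contractible. The kernel of $G_i\to\bar Q$ is $R_i$, and the main theorem applies.

## 3. Proof of Lemma 1

We use towers of infinite cyclic coverings, as Howie does in [6]. The difficulty is that a covering induces only a branched covering of cores. The key observation is that an infinite cyclic branched covering can be obtained, up to homotopy, by first passing to a subcomplex and then to an ordinary covering.

**Lemma 4.** *Let $(K,V)$ be a connected relative 2-complex with good core. Let $K'$ be a finite connected subcomplex of an infinite cyclic covering $\tilde K$ of $K$. Then the core of $K'$ is good.*

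**Proof.** Let $\varphi\colon\pi_1K\to\mathbb Z$ define the covering. For each component $V_j$ of $V$, the group $\varphi(\pi_1V_j)$ is trivial or infinite cyclic. Let $S_j$ be a point or a circle accordingly. Choose a cellular map $V_j\to S_j$ inducing the epimorphism $\pi_1V_j\to\varphi(\pi_1V_j)$, and form the 2-complex
$$M=K\cup_V\bigsqcup_jS_j .$$

Attach a disc to $M$ along each circle $S_j$, and call the resulting 2-complex $L$. The discs are pairwise disjoint contractible subcomplexes, and collapsing them gives the core of $K$. So $L$ is homotopy equivalent to this core and is good. By Lemma 3 c), $M$ is good.

By Lemma 2, $\varphi$ factors through $\pi_1M$, and the corresponding covering $\tilde M$ has the same core as $\tilde K$. The preimage of each $S_j$ in $\tilde M$ consists of points or of lines. Hence $\tilde M$ is homotopy equivalent to its core. As $\tilde M$ is good, the core of $\tilde K$ is good.

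Let $C'$ be the core of $K'$. The natural map from $C'$ to the core of $\tilde K$ is injective away from the vertices. Its image $D$ is a connected subcomplex, so it is good by Lemma 3 c). Since $D$ is obtained from $C'$ by identifying vertices, it is homotopy equivalent to a wedge of $C'$ and circles. The complex $C'$ is a retract of this wedge, so it is good. ∎

We now prove Lemma 1. Let $f\colon Y\to Z$ be a map, where $Y$ is a finite connected 2-complex with $H_1(Y;\mathbb Q)=0$. We may assume that $Y$ is simplicial. Triangulate the 2-skeleton of $Z$ compatibly with its cells. By cellular and simplicial approximation, we may assume that $f$ maps each open simplex of $Y$ into a single open cell of this 2-skeleton.

Put $f_0=f$, and let $K_0$ be the smallest subcomplex of $Z$ containing $f_0(Y)$. It is a finite connected 2-complex. Its core is good, by the argument in the last paragraph of the proof of Lemma 4.

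Suppose that $f_n\colon Y\to K_n$ has been constructed and $H_1(K_n;\mathbb Q)\ne0$. Choose an infinite cyclic covering of $K_n$. Since $\operatorname{Hom}(\pi_1Y,\mathbb Z)=0$, the map $f_n$ has a lift $f_{n+1}$ to this covering. Let $K_{n+1}$ be the smallest subcomplex containing $f_{n+1}(Y)$. Its core is good by Lemma 4.

This process stops. Let $s$ be the number of simplices of $Y$, and let $l\ge1$ bound the lengths of the attaching paths of the 2-cells of $K_0$. The image $f_n(Y)$ meets at most $s$ open cells, so $K_n$ has at most $s(2l+1)$ cells. On the other hand, $K_{n+1}\to K_n$ is surjective, because its image is a subcomplex containing $f_n(Y)$. It is not injective, since otherwise the infinite cyclic covering would have a section. So the number of cells increases at each step.

We obtain a factorization $Y\to K\to Z$ of $f$, in which $K$ is a finite connected 2-complex with
$$H_1(K;\mathbb Q)=0$$
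and with good core $C$. The map $\pi_1K\to\pi_1C$ is surjective, so $H_1(C;\mathbb Q)=0$. By goodness, the identity map of $C$ is null-homotopic. That is, $C$ is contractible.

Let $V\subseteq K$ be the preimage of $B$. Then $H_2(K,V;\mathbb Q)\cong H_2(C;\mathbb Q)=0$, and the exact sequence
$$H_2(K,V;\mathbb Q)\to H_1(V;\mathbb Q)\to H_1(K;\mathbb Q)$$
gives $H_1(V;\mathbb Q)=0$. The components of $B$ are good, so the map from each component of $V$ to $B$ is null-homotopic.

By the homotopy extension property, $K\to Z$ is homotopic to a map that is constant on each component of $V$. Such a map factors through the contractible complex $C$. Hence $f$ is null-homotopic, and Lemma 1 is proved. ∎

## 4. Concluding remarks

Asphericity does not lift along arbitrary kernels. The equation $tat=ata$ over $\langle a\mid a^2\rangle$ has contractible content, but its solution group is the symmetric group $S_3$. The core of the universal covering has Euler characteristic $3$, so it is not contractible.

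**Question 1.** Does Theorem 1 hold for all torsion-free groups, or at least for left-orderable ones?

Local indicability enters the proof of Lemma 1 only after the tower has been built. So it is enough to consider contractible contents and coefficients lying in a free product of finitely generated groups with finite abelianizations.

**Question 2.** Is the normal closure of a locally indicable group $G$ locally indicable in the solution group of every nonsingular system, whatever its content?

The homological hypothesis of Corollary 2 b) fails for the Heisenberg group with $z$ generating its centre. Over torsion-free groups this case is covered by [9].

**Question 3.** Is every generalized equation with this variable group and this $z$ solvable over every finite group?

By part 1) of the main theorem, Levin's conjecture would follow from a positive answer to the last question.

**Question 4.** Let $G$ and $T$ be torsion-free, and let $w\in G*T$ not be conjugate into a factor. Is the equation $w=1$ nonsingular at some $\psi$? Is this so when $G$ and $T$ are copies of Promislow's group?
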